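\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}

\title{Bohr sets and recurrence in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of integers is \emph{$r$-Bohr} if it is recurrent for every rotation of $\T^r$, and \emph{Bohr} if it is $r$-Bohr for all $r$. Katznelson's question asks whether Bohr sets are recurrent for all dynamical systems. We show that the answer is yes in dimension two: a $2$-Bohr set is recurrent for every homeomorphism of a closed surface which preserves a measure of full support, in particular for every minimal one. We then show that dimension three contains the whole problem: if some Bohr set is non-recurrent for some system, then some Bohr set is non-recurrent for a real-analytic, strictly ergodic skew product of $\T^3$ over a circle rotation. In particular, the question for distal systems is equivalent to the general one.
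\end{abstract}
\maketitle

\section{Introduction}

This paper is about the extent to which rotations govern recurrence in topological dynamics. Let $f$ be a continuous map of a compact metric space $(X,d)$ into itself. For $\varepsilon>0$ put
$$N_\varepsilon(f)=\{n\in\N \textrm{ ; } d(f^n(x),x)<\varepsilon \textrm{ for some } x\in X\},$$
where $\N=\{1,2,\ldots\}$. A set $R\subseteq\N$ is \emph{recurrent for $f$} if it meets $N_\varepsilon(f)$ for every $\varepsilon>0$. It is a \emph{recurrence set} if it is recurrent for every such $f$.

\par\smallskip
We write $\T=\R/\Z$. For $x\in\R^r$, $|x|$ is the maximum norm of $x$ and $\|x\|$ is its distance to $\Z^r$ in this norm. For the rotation of $\T^r$ by $\theta$, the sets $N_\varepsilon$ are the Bohr neighborhoods
$$B(\theta,\delta)=\{n\in\N \textrm{ ; } \|n\theta\|<\delta\}.$$
Following Grivaux and Roginskaya \cite{GR}, we call $R$ an \emph{$r$-Bohr set} if it meets $B(\theta,\delta)$ for all $\theta\in\T^r$ and $\delta>0$, and a \emph{Bohr set} if it is $r$-Bohr for every $r$.

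\par\smallskip
If $S\subseteq\Z$ has bounded gaps, then $S-S$ contains a Bohr neighborhood up to a set of density zero (F\o lner \cite{Fo}, Veech \cite{Ve}). Whether the exceptional set is needed is equivalent to the following problem, usually named after Katznelson; see \cite{Gl}, \cite{K} and \cite{GKR}.

\begin{question}\label{q}
Is every Bohr set a recurrence set?
\end{question}

No fixed number of rotations is enough. Katznelson \cite{K} found $r$-Bohr sets which are not $(r+1)$-Bohr, and explicit sparse $r$-Bohr sets which are not Bohr were constructed in \cite{GR}. Equivalent forms and special cases of Question \ref{q} are collected in \cite{Gri1}, and it is still described as open in \cite{Al} and \cite{Gre}.

\par\smallskip
The positive results have come from the structure theory of minimal systems. Host, Kra and Maass \cite{HKM} proved that Bohr sets are recurrent for nilsystems, and that this property of a minimal system passes to proximal extensions and inverse limits. Glasscock, Koutsogiannis and Richter \cite{GKR} treated certain towers of skew products (see also \cite{Ak}). Their basic case is the following.

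\begin{theorem}[\cite{GKR}]\label{thgkr}
Every Bohr set is recurrent for the map $(x,y)\mapsto(x+\alpha,y+\varphi(x))$ of $\T^2$, for every $\alpha\in\T$ and every continuous $\varphi:\T\to\T$.
\end{theorem}

The proof rests on the intermediate value theorem in the fibre. Two ways of going further suggest themselves. One can stay in dimension two and drop the skew product structure, or one can keep the structure and let $\varphi$ take its values in $\T^2$. Our first result carries out the first of these. Surfaces are always compact, connected and without boundary.

\begin{theorem}\label{th2}
Let $f$ be a homeomorphism of a surface which preserves a Borel probability measure of full support. There exists $\theta\in\T^2$ such that for every $\varepsilon>0$ there is a $\delta>0$ with
$$B(\theta,\delta)\subseteq N_\varepsilon(f).$$
Consequently, a set is $2$-Bohr if and only if it is recurrent for all such homeomorphisms.
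\end{theorem}

The invariant measures of a minimal homeomorphism have full support. So the difference sets which come from minimal surface homeomorphisms need no exceptional set.

\begin{corollary}\label{cor2}
Let $f$ be a minimal homeomorphism of a surface $X$, let $U\subseteq X$ be open and non-empty, and let $x\in X$. If $S=\{n\in\Z \textrm{ ; } f^n(x)\in U\}$, then $S-S$ contains $B(\theta,\delta)$ for some $\theta\in\T^2$ and $\delta>0$.
\end{corollary}

Minimal homeomorphisms of $\T^2$ can be weakly mixing \cite{Fay}, and they can have positive entropy \cite{Re}. The frequency $\theta$ in Theorem \ref{th2} is a rotation vector, and it need not correspond to any equicontinuous factor.

\par\smallskip
The second way of extending Theorem \ref{thgkr} looks like a small step. Our second result shows that it is the entire problem. By a \emph{skew product of $\T^3$} we mean a map
\begin{equation}\label{skew}
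f(x,y)=(x+\alpha,\,y+\varphi(x)),\qquad x\in\T,\ y\in\T^2,
\end{equation}
where $\varphi:\T\to\R^2$ is continuous. Such a map is distal and preserves Lebesgue measure. It is \emph{strictly ergodic} if it is minimal and uniquely ergodic.

\begin{theorem}\label{th3}
Let $R\subseteq\N$ be a set which is not a recurrence set.
\begin{enumerate}
\item If $R$ is Bohr, then $R$ contains a Bohr set which is non-recurrent for a strictly ergodic skew product of $\T^3$.
\item If $R$ is Bohr (resp.\ $r$-Bohr), then some union of dilates of finite subsets of $R$ is Bohr (resp.\ $r$-Bohr) and is non-recurrent for a strictly ergodic skew product of $\T^3$ with $\varphi$ real-analytic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor3}
The following assertions are equivalent:
\begin{enumerate}
\item every Bohr set is a recurrence set;
\item every Bohr set is recurrent for all minimal distal systems;
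\item every Bohr set is recurrent for all real-analytic, strictly ergodic skew products of $\T^3$.
\end{enumerate}
Moreover, for each $r\ge1$ there is an $r$-Bohr set which is non-recurrent for a real-analytic, strictly ergodic skew product of $\T^3$.
\end{corollary}

We do not settle Question \ref{q} itself. The results above locate it: two frequencies suffice in dimension two, no fixed number of frequencies suffices in dimension three, and a counterexample, if there is one, can be found in an isometric extension of a circle rotation.

\par\smallskip
The proof of Theorem \ref{th2} follows the method of Franks \cite{Fr1}, \cite{Fr2}, in which periodic chains in the plane are turned into fixed points by Brouwer's theorem. What we need is an approximate fixed point theorem which is uniform over all maps preserving a given measure, and we obtain it from a flow on a finite graph. The proof of Theorem \ref{th3} uses sums of coboundaries over a Liouville rotation, as in \cite{Fu} and \cite{AK}, and the gluing of dilated finite sets, as in \cite{Kr} and \cite{Gri2}. Its key step is Lemma \ref{lemcol}, which encodes an arbitrary coloring in a closed plane curve.

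\par\smallskip
The paper is organized as follows. Section 2 contains the approximate fixed point theorem, and Theorem \ref{th2} is deduced from it in Section 3. Theorem \ref{th3} is proved in Section 4. In Section 5 we comment on the hypotheses and describe the $r$-Bohr sets, for every even $r$, in terms of symplectic maps.

\section{Approximate fixed points on the torus}

The one-dimensional situation shows what to aim for. Let $F:\R\to\R$ lift an orientation-preserving homeomorphism $f$ of $\T$, and let $\rho$ be the mean of $F(x)-x$ for an $f$-invariant measure. The continuous function $F^n(x)-x$ has mean $n\rho$, so it takes the value $n\rho$ somewhere. Hence $B(\rho,\varepsilon)\subseteq N_\varepsilon(f)$. In the plane a continuous function need not take any value close to its mean, and we have to use the fact that $F$ is a homeomorphism.

\par\smallskip
Fix a Borel probability measure $\mu$ of full support on $\T^2$, and denote also by $\mu$ its periodic lift to $\R^2$. If $F$ lifts a homeomorphism of $\T^2$, there is a matrix $A\in GL_2(\Z)$, the \emph{linear part} of $F$, such that $F(x+z)=F(x)+Az$ for all $z\in\Z^2$. We set
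$$\rho(F)=(\rho_1(F),\rho_2(F))=\int_{[0,1)^2}(F(x)-x)\,d\mu(x),\qquad A_k=\begin{pmatrix}1&k\\0&1\end{pmatrix}.$$

\begin{proposition}\label{propfix}
For every $\varepsilon>0$ there exists $\delta>0$, depending only on $\varepsilon$ and $\mu$, with the following property. Let $F$ lift a $\mu$-preserving homeomorphism of $\T^2$, and suppose that either
\begin{itemize}
\item[(a)] the linear part of $F$ is the identity and $|\rho(F)|<\delta$, or
\item[(b)] the linear part of $F$ is $A_k$ with $k\ne0$, and $|\rho_2(F)|<\delta$.
\end{itemize}
Then $|F(x)-x|<\varepsilon$ for some $x\in\R^2$.
\end{proposition}

For Lebesgue measure, case (a) follows by composing with a translation from the known theorem that an area-preserving map with $\rho(F)=0$ has a fixed point (see \cite{Fr1}). The proof below covers both cases and all measures of full support. Its only topological input is Brouwer's theorem (\cite{Br}, see also \cite{Fat}): \emph{an orientation-preserving homeomorphism of $\R^2$ which has a periodic point has a fixed point.}

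\par\smallskip
Let $K\ge1$ be an integer. We cut the plane into the cells $C_i=\frac1K(i+[0,1)^2)$, $i\in\Z^2$. To a homeomorphism $F$ of $\R^2$ we attach a directed graph $\mathcal G$ on $\Z^2$: we put $i\to j$ if $F(C_i)$ meets $C_l$ for some $l$ with $|l-j|\le1$. The next lemma is a quantitative form of an argument of \cite{Fr2}.

\begin{lemma}\label{lemchain}
If $F$ preserves orientation and $\mathcal G$ contains a closed path of positive length, then $|F(x)-x|\le125/K$ for some $x\in\R^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemchain}]
We may assume that $F$ has no fixed point. Take a cycle $i_1\to\cdots\to i_p\to i_1$ with distinct vertices, the indices being read modulo $p$. Let $D_j$ be the open square of side $5/K$ with the same center as $C_j$. For each $s$, the set of points $x$ of the interior of $C_{i_s}$ with $F(x)\in D_{i_{s+1}}$ is open and non-empty. Choose $x_s$ in this set, successively for $s=1,\ldots,p$, avoiding the points $x_t$, $F(x_t)$ and $F^{-1}(x_t)$ with $t<s$. The $2p$ points $x_s$, $F(x_s)$ are then distinct.

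An open square with finitely many points removed is connected. So there is a homeomorphism $h_s$ of $\R^2$, equal to the identity outside a compact subset of $D_{i_{s+1}}$, which sends $F(x_s)$ to $x_{s+1}$ and fixes the other $2p-2$ points. Sort the indices $s$ into $25$ classes according to the residue of $i_{s+1}$ modulo $5\Z^2$. Within one class the squares $D_{i_{s+1}}$ are disjoint. Let $h$ be the composition of all the maps $h_s$, taken class by class. Then $|h(x)-x|\le25\cdot 5/K$ for all $x$, and $h(F(x_s))=x_{s+1}$ for all $s$.

The homeomorphism $h\circ F$ preserves orientation and has a periodic point. By Brouwer's theorem it has a fixed point $x$, and $|F(x)-x|=|F(x)-h(F(x))|\le125/K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfix}]
Choose $K$ with $125/K<\varepsilon$. The numbers $\mu_i=\mu(C_i)$ are positive and depend only on $i$ modulo $K\Z^2$. Let $m$ be their minimum, and put
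$$\delta=Km/4.$$
The linear part $A$ of $F$ has determinant $1$, so $F$ preserves orientation. By Lemma \ref{lemchain} it is enough to find a closed path in $\mathcal G$. We will use the symmetry
\begin{equation}\label{sym}
i\to j\quad\Longrightarrow\quad i+Kz\to j+KAz\qquad(z\in\Z^2).
\end{equation}

\par\smallskip
\textbf{Step 1:} a flow on a finite graph.
\par\smallskip
Let $I=\{0,\ldots,K-1\}^2$, which we identify with $\Z^2/K\Z^2$. For $i\in I$ and $l\in\Z^2$ set $\pi(i,l)=\mu(C_i\cap F^{-1}(C_l))$. Only finitely many of these numbers are non-zero. Since $\mu$ is invariant, for $i,l_0\in I$ we have
$$\sum_l\pi(i,l)=\mu_i\qquad\textrm{and}\qquad\sum_{i'\in I}\ \sum_{l\equiv l_0}\pi(i',l)=\mu_{l_0}.$$
Take integer parts coordinatewise. The function $Kx-\lfloor Kx\rfloor$ is $\Z^2$-periodic, so invariance also gives
$$\sum_{i\in I,\,l\in\Z^2}\pi(i,l)(l-i)=\int_{[0,1)^2}\bigl(\lfloor KF(x)\rfloor-\lfloor Kx\rfloor\bigr)\,d\mu(x)=K\rho(F).$$

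We now let a little mass slide from each cell to its four neighbors. Let $e_1,e_2$ be the standard basis of $\Z^2$, and let $b\in\R^2$ satisfy $|b|<m/8$. For $l\in\Z^2$ define the positive numbers
$$a_l(\pm e_1)=\frac m8\pm b_1,\qquad a_l(\pm e_2)=\frac m8\pm b_2,\qquad a_l(0)=\mu_l-\frac m2,$$
whose sum is $\mu_l$. For $i\in I$ and $j\in\Z^2$ put
$$w_b(i,j)=\sum_{e\in\{0,\pm e_1,\pm e_2\}}\pi(i,j-e)\,\frac{a_{j-e}(e)}{\mu_{j-e}}\cdot$$
Let $\mathcal H$ be the finite directed multigraph with vertex set $I$ which has one edge, from $i$ to the class of $j$, for each pair $(i,j)$ with $w_b(i,j)>0$. We call $j-i$ the \emph{displacement} of this edge. The graph $\mathcal H$ does not depend on $b$, and each of its edges $(i,j)$ satisfies $i\to j$ in $\mathcal G$.

The weights $w_b$ are \emph{balanced}: the total weight leaving a vertex $i$ and the total weight entering it are both equal to $\mu_i$. Moreover
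\begin{equation}\label{drift}
\sum_{i,j}w_b(i,j)(j-i)=K\rho(F)+2K^2b.
\end{equation}
Finally, $\mathcal H$ is connected as an undirected graph. Indeed, for each $l_0\in I$ there are $i\in I$ and $l\equiv l_0$ with $\pi(i,l)>0$, and then $i$ is joined to the classes of $l_0$, $l_0+e_1$ and $l_0+e_2$.

\par\smallskip
\textbf{Step 2:} closed walks in $\mathcal H$.
\par\smallskip
Suppose that some positive balanced weights on $\mathcal H$ satisfy finitely many homogeneous linear equations and strict inequalities with integer coefficients. Rational points are dense in a rational subspace, so the same conditions are satisfied by positive balanced \emph{integer} weights. By Euler's theorem there is then a closed walk in $\mathcal H$, based at the vertex $0$, which uses each edge as many times as its weight.

In case (a) we take $b=-\rho(F)/2K$, which is allowed since $|\rho(F)|<Km/4$. The right-hand side of (\ref{drift}) vanishes, so we obtain a closed walk with total displacement $0$. By (\ref{sym}) it lifts to a closed path in $\mathcal G$, and the proof is finished in this case.

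In case (b) we take $b_1=0$, and $b_2$ equal to, slightly larger than, or slightly smaller than $-\rho_2(F)/2K$. We obtain three closed walks based at $0$, for which the second coordinate of the total displacement is respectively zero, positive and negative.

\par\smallskip
\textbf{Step 3:} end of the proof in case (b).
\par\smallskip
By (\ref{sym}), a closed walk of length $p$ based at $0$ lifts to a path in $\mathcal G$ from $0$ to some point $Kc$, $c\in\Z^2$. Since $A_k$ does not change second coordinates, $Kc_2$ is the second coordinate of its total displacement. By (\ref{sym}) again, for every $z\in\Z^2$ there is a path in $\mathcal G$ from $Kz$ to $K\sigma(z)$, where
$$\sigma(z)=A_k^pz+c=(z_1+kpz_2+c_1,\ z_2+c_2).$$
Let $\sigma_0,\sigma_+,\sigma_-$ be the maps given by the three walks. It suffices to find a non-empty product of these maps which has a fixed point in $\Z^2$.

After replacing $\sigma_\pm$ by suitable powers, we may assume that they add $\pm h$ to the second coordinate, with $h\ge1$. Let $p$ and $c=(c_1,0)$ be the data of $\sigma_0$, and choose $t\ge1$ with $|kpth|>|c_1|$. All three maps commute with the translation by $e_1$. Hence the two maps
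$$\sigma_-^t\circ\sigma_0^N\circ\sigma_+^t\qquad\textrm{and}\qquad\sigma_+^t\circ\sigma_0^N\circ\sigma_-^t$$
act on $\Z\times\{0\}$ as translations, by $N(c_1+kpth)+O(1)$ and $N(c_1-kpth)+O(1)$ respectively as $N\to\infty$. For large $N$ these two integers have opposite signs. A product of positive powers of the two maps is therefore the identity on $\Z\times\{0\}$. Proposition \ref{propfix} is proved.
\end{proof}

\section{The $2$-dimensional case: proof of Theorem \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th2}]
If $f$ has a point of period $q$, then $N_\varepsilon(f)$ contains all multiples of $q$, and we take $\theta=(1/q,0)$ and $\delta=1/q$. So we assume that $f$ has no periodic point. By Fuller's theorem \cite{Ful}, a homeomorphism of a surface of non-zero Euler characteristic has a periodic point. The surface is thus a torus or a Klein bottle.

In the second case, $f$ and the measure lift to the orientation double cover, which is a torus. The covering map is uniformly continuous, so the conclusion for the lift implies the conclusion for $f$. We may therefore work on $\T^2$.

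Let $\mu$ be the invariant measure, $F$ a lift of $f$, and $A$ its linear part. The Lefschetz number of $f$ is $\det(\mathrm{Id}-A)$, and it vanishes because $f$ has no fixed point. So $1$ is an eigenvalue of $A$. If $\det A=1$, then $A$ is conjugate in $GL_2(\Z)$ to some $A_k$, and after a linear change of coordinates we may assume that $A=A_k$. Given $\varepsilon>0$, let $\delta_0$ be the number provided by Proposition \ref{propfix}. It is the same for all the iterates of $f$. There are three cases.

\par\smallskip
\textbf{Case 1:} $A$ is the identity.
\par\smallskip
The function $F(x)-x$ is periodic, so $\rho(F^n)=n\rho(F)$ by invariance of $\mu$. Take $\theta=\rho(F)$. If $\|n\theta\|<\delta_0$, there is $z\in\Z^2$ such that the lift $F^n-z$ of $f^n$ satisfies $|\rho(F^n-z)|<\delta_0$. Proposition \ref{propfix}(a) gives $n\in N_\varepsilon(f)$.

\par\smallskip
\textbf{Case 2:} $A=A_k$ with $k\ne0$.
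\par\smallskip
The second coordinate of $F(x)-x$ is periodic, so $\rho_2(F^n)=n\rho_2(F)$. The linear part of $F^n$ is $A_{nk}$. Take $\theta=(\rho_2(F),0)$. If $\|n\theta\|<\delta_0$, then Proposition \ref{propfix}(b) applies to $F^n-z$ for a suitable $z\in\Z^2$, and $n\in N_\varepsilon(f)$.

\par\smallskip
\textbf{Case 3:} $\det A=-1$.
\par\smallskip
The eigenvalues of $A$ are $1$ and $-1$, so $A^2$ is the identity. The functions $P(x)=F(x)-Ax$ and $D(x)=F^2(x)-x$ are periodic, and
$$D(F(x))=F(F^2(x))-F(x)=AD(x)+P(F^2(x))-P(x).$$
Integrating, we get $\rho(F^2)=A\rho(F^2)$. Hence $\rho(F^2)=\gamma v$, where $\gamma\in\R$ and $v\in\Z^2$ spans the line fixed by $A$. Take $\theta=(1/2,\gamma/2)$ and $\delta=\min(1/2,\delta_0/|v|)$. If $\|n\theta\|<\delta$, then $n=2n'$ is even and $\|n'\gamma\|<\delta$. So $\|n'\rho(F^2)\|<\delta_0$, and Case 1 applied to $f^2$ gives $n\in N_\varepsilon(f)$.

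\par\smallskip
This proves the first assertion, and shows that $2$-Bohr sets are recurrent for $f$. The converse holds because the rotations of $\T^2$ are among the homeomorphisms considered.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By minimality the sets $f^{-j}(U)$, $j\in\Z$, cover $X$. Let $\varepsilon$ be a Lebesgue number of this cover. If $n\in N_\varepsilon(f)$, there is a point $y$ such that $y$ and $f^n(y)$ lie in the same set $f^{-j}(U)$. So the open set $U\cap f^{-n}(U)$ is non-empty. The orbit of $x$ enters it at some time $n_0$, and then both $n_0$ and $n_0+n$ belong to $S$. Thus $N_\varepsilon(f)\subseteq S-S$, and Theorem \ref{th2} applies.
\end{proof}

\section{The $3$-dimensional case: proof of Theorem \ref{th3}}

Let us say that $E\subseteq\N$ is \emph{$k$-colorable} if there is a map $c:\N\cup\{0\}\to\{0,\ldots,k-1\}$ such that $c(n+s)\ne c(n)$ for all $n\ge0$ and $s\in E$. A set $R$ which is not a recurrence set is $k$-colorable for some $k$. Indeed, if $R$ misses $N_\varepsilon(g)$, we split the phase space of $g$ into $k$ sets of diameter less than $\varepsilon$, fix a point $x_0$, and let $c(n)$ be the index of the set containing $g^n(x_0)$.

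\par\smallskip
The first step is to turn a coloring into a smooth object. A continuous real function on $\T$ cannot do this, since each of its increments vanishes somewhere. With two coordinates, one of them can hold the current color while the other moves on to the next.

\begin{lemma}\label{lemcol}
Let $E\subseteq\N$ be finite, non-empty and $k$-colorable, and let $P=2\max E$. There is a trigonometric polynomial $u:\T\to\R^2$, with Lipschitz constant at most $P$, such that
$$\|u(z+s/P)-u(z)\|\ge\frac1{5k}\qquad\textrm{for all }z\in\T\textrm{ and }s\in E.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemcol}]
Let $c$ be a $k$-coloring for $E$, and put $M=\max E$. Define a $P$-periodic map $c':\Z\to\{0,\ldots,2k-1\}$ by $c'(n)=c(n)$ for $0\le n<M$ and $c'(n)=k+c(n)$ for $M\le n<2M$. If $s\in E$, then $n$ and $n+s$ lie either in the same interval $[jM,(j+1)M)$ or in two consecutive ones. In both cases $c'(n+s)\ne c'(n)$.

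Let $v:\R\to\R$ be the continuous function which equals $c'(n)$ on $[n,n+\frac12]$ and is affine on $[n+\frac12,n+1]$, for every $n\in\Z$. It is $P$-periodic, and its slopes are less than $4k$ in absolute value. Set
$$u_0(z)=\frac1{4k}\Bigl(v(Pz),\ v(Pz+\tfrac12)\Bigr),\qquad z\in\T.$$
This map is $P$-Lipschitz. For every $z$, one of the two numbers $Pz$ and $Pz+\frac12$ lies in an interval $[n,n+\frac12]$. For $s\in E$, the corresponding coordinate of $u_0(z+s/P)-u_0(z)$ is $(c'(n+s)-c'(n))/4k$, whose absolute value lies between $1/4k$ and $1/2$. So $\|u_0(z+s/P)-u_0(z)\|\ge1/4k$.

We take for $u$ a Fej\'er mean of $u_0$ with $|u-u_0|\le1/40k$ everywhere. It is still $P$-Lipschitz, and $1/4k-2/40k=1/5k$.
\end{proof}

The important point is that the bound $1/5k$ does not depend on the size of $E$. This allows us to place infinitely many such curves in a single cocycle, at widely separated scales. Fix $k$, and put $\eta=1/100k$ and $q_1=100k$. For $j\ge1$ suppose that we are given
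\begin{itemize}
\item a finite, non-empty, $k$-colorable set $E_j$, with the integer $P_j$ and the map $u_j$ of Lemma \ref{lemcol};
\item an integer $Q_j$ such that
\begin{equation}\label{growth}
q_j\textrm{ divides }Q_j\qquad\textrm{and}\qquad Q_j\ge2^jq_j/\eta;
\end{equation}
\end{itemize}
and define $q_{j+1}=q_jQ_jP_j$. Condition (\ref{growth}) does not involve $E_j$. So at step $j$ we may choose $Q_j$ either before or after $E_j$.

\begin{proposition}\label{propskew}
With these data, there is a strictly ergodic skew product $f$ of $\T^3$ such that
$$\|f^n(x,y)-(x,y)\|\ge\frac1{10k}\qquad\textrm{for all }(x,y)\in\T^3\textrm{ and all }n\in\bigcup_{j\ge1}Q_jE_j.$$
If each $Q_j$ is large enough in terms of $j$, $q_j$ and $u_j$, then $f$ is real-analytic.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propskew}]
Put
$$\alpha=\sum_{l\ge1}\frac1{q_l}\qquad\textrm{and}\qquad t_j=\sum_{l>j}\frac1{q_l}\le\frac2{q_{j+1}}\cdot$$
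Since $q_l$ divides $q_j$ for $l\le j$, we have $N\alpha\equiv Nt_j$ modulo $1$ whenever $q_j$ divides $N$. In particular
\begin{equation}\label{small}
q_j\alpha\equiv q_jt_j\pmod1,\qquad0<q_jt_j\le\frac2{Q_jP_j},
\end{equation}
which shows that $\alpha$ is irrational. Define
$$\psi_j(x)=u_j(q_jx),\qquad\varphi_0(x)=\sum_{j\ge1}\bigl(\psi_j(x+\alpha)-\psi_j(x)\bigr).$$
By (\ref{small}) the $j$-th term is bounded by $2/Q_j$, so $\varphi_0$ is continuous. On the complex strip $|\mathrm{Im}\,x|\le j$, the same term is bounded by
$$\frac2{Q_j}\,\sup\{|u_j'(z)| \textrm{ ; } |\mathrm{Im}\,z|\le jq_j\}.$$
If $Q_j$ is so large that this is at most $2^{-j}$ for every $j$, then $\varphi_0$ extends to an entire function.

Let $\Omega$ be the uncountable set of the sums $\sum_l\omega_l/q_l$ with $\omega_l\in\{0,1\}$. For $\beta\in\Omega^2$, let $f_\beta$ be the skew product (\ref{skew}) with $\varphi=\varphi_0+\beta$. The second component of $f_\beta^n(x,y)-(x,y)$ is
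\begin{equation}\label{sum}
n\beta+\sum_{i\ge1}\bigl(\psi_i(x+n\alpha)-\psi_i(x)\bigr).
\end{equation}

\par\smallskip
\textbf{Step 1:} non-recurrence.
\par\smallskip
Let $n=Q_js$ with $s\in E_j$. Then $q_j$ divides $n$, and $n\le Q_jP_j/2=q_{j+1}/2q_j$. It follows that
$$\|n\alpha\|\le nt_j\le\frac1{q_j}\qquad\textrm{and}\qquad\|n\beta\|\le nt_j\le\frac1{q_j}\le\eta.$$
We estimate the terms of the series in (\ref{sum}), using (\ref{growth}) and the fact that $u_i$ is $P_i$-Lipschitz.

For $i<j$, the $i$-th term is at most
$$P_iq_i\|n\alpha\|\le\frac{P_iq_i}{q_{i+1}}=\frac1{Q_i}\le2^{-i}\eta.$$

For $i>j$ we have $n\le q_i$, so by (\ref{small}) the $i$-th term is at most
$$P_i\,n\,\|q_i\alpha\|\le\frac{2q_i}{Q_i}\le2^{1-i}\eta.$$

For $i=j$, we have modulo $1$
$$nq_j\alpha\equiv nq_jt_j=\frac s{P_j}+nq_jt_{j+1},\qquad\textrm{with}\quad nq_jt_{j+1}\le\frac{q_{j+1}}{q_{j+2}}\le\frac1{Q_{j+1}}\cdot$$
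So the $j$-th term differs from $u_j(q_jx+s/P_j)-u_j(q_jx)$ by at most $P_j/Q_{j+1}\le q_{j+1}/Q_{j+1}\le\eta$.

Altogether, the vector (\ref{sum}) is within $4\eta$ of $u_j(q_jx+s/P_j)-u_j(q_jx)$ modulo $\Z^2$. By Lemma \ref{lemcol} its distance to $\Z^2$ is at least $1/5k-4\eta>1/10k$. This holds for every $\beta\in\Omega^2$.

\par\smallskip
\textbf{Step 2:} strict ergodicity.
\par\smallskip
Expand an invariant function of $f_\beta$ in a Fourier series in $y$. We see that Lebesgue measure is ergodic unless, for some $p\in\Z^2\setminus\{0\}$, the equation
$$h(x+\alpha)\,e^{2i\pi\,p\cdot(\varphi_0(x)+\beta)}=h(x)\quad\textrm{a.e.}$$
has a measurable solution $h$ of modulus one. Let $Y_p\subseteq\T$ be the set of values of $p\cdot\beta$ for which there is such a solution. The quotient of two solutions is an eigenfunction of the rotation by $\alpha$. So two elements of $Y_p$ differ by a multiple of $\alpha$, and $Y_p$ is countable.

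Choose first $\beta_1\in\Omega$ such that $p_1\beta_1\notin Y_{(p_1,0)}$ for all $p_1\ne0$. Then choose $\beta_2\in\Omega$ such that $p\cdot\beta\notin Y_p$ for all $p$ with $p_2\ne0$. Each choice excludes only countably many values. For this $\beta$, Lebesgue measure is ergodic for $f=f_\beta$. By Furstenberg's theorem on group extensions \cite{Fu}, $f$ is then uniquely ergodic. It is minimal because Lebesgue measure has full support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $c$ be a $k$-coloring for $R$. Call a finite set $E$ \emph{$(r,\delta)$-recurrent} if it meets $B(\theta,\delta)$ for every $\theta\in\T^r$. By compactness of $\T^r$, an $r$-Bohr set contains an $(r,\delta)$-recurrent finite set for every $\delta>0$. If $E$ is $(r,\delta)$-recurrent, then so is $QE$ for every $Q\in\N$, as we see by replacing $\theta$ with $Q\theta$.

\par\smallskip
(1) For $Q\in\N$ let $R_Q=\{s\in\N \textrm{ ; } Qs\in R\}$. This set is $k$-colorable, by $n\mapsto c(Qn)$. It is also Bohr. Indeed, given $\theta\in\R^r$ and $0<\delta<1/Q$, there is $n\in R$ with $\|n/Q\|<\delta$ and $\|n\theta/Q\|<\delta$. Then $n=Qs$ with $s\in R_Q\cap B(\theta,\delta)$.

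At step $j$ we choose first $Q_j$ satisfying (\ref{growth}), and then a $(j,1/j)$-recurrent finite set $E_j\subseteq R_{Q_j}$. The set $\bigcup_jQ_jE_j$ is contained in $R$ and is Bohr. By Proposition \ref{propskew} it is non-recurrent for a strictly ergodic skew product of $\T^3$.

\par\smallskip
(2) This time we choose first a finite set $E_j\subseteq R$. We take it $(j,1/j)$-recurrent if $R$ is Bohr, and $(r,1/j)$-recurrent if $R$ is $r$-Bohr. We then choose $Q_j$ satisfying (\ref{growth}) and large enough for the last assertion of Proposition \ref{propskew}. The set $\bigcup_jQ_jE_j$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Clearly (1) implies (2), and (2) implies (3). If (1) fails, then (3) fails by Theorem \ref{th3}(2). For the last assertion, apply Theorem \ref{th3}(2) to an $r$-Bohr set which is not Bohr, such as those of \cite{K} or \cite{GR}.
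\end{proof}

\section{Final remarks}

\subsection{Back to Question \ref{q}}
The structure theory of minimal systems suggests attacking Question \ref{q} one type of extension at a time. Corollary \ref{cor3} shows that all the difficulty is present in a single isometric extension of a circle rotation, with fibre $\T^2$. If Bohr sets are recurrent for these extensions, then they are recurrent for all systems, including the weakly mixing ones.

In dimension two, full support was used in Step 1 of the proof of Proposition \ref{propfix}, where mass had to slide through every cell. We do not know whether this hypothesis is needed.

\begin{question}
Is every $2$-Bohr set recurrent for every homeomorphism of $\T^2$?
\end{question}

\subsection{Other classes of systems for which $r$-Bohr sets are recurrent}
The skew products of Section 4 preserve volume. Multiplying them by a circle rotation, we see that the analogue of Theorem \ref{th2} fails for volume-preserving diffeomorphisms of $\T^m$, $m\ge3$, with any fixed number of frequencies. The right generalization of area preservation is the symplectic one. Equip $\T^{2d}$ with its standard symplectic form, and let $\mathrm{Symp}_0(\T^{2d})$ be the group of diffeomorphisms which are joined to the identity by a smooth symplectic isotopy. The theorem of Conley and Zehnder \cite{CZ} states that every Hamiltonian diffeomorphism of $\T^{2d}$ has a fixed point. It has the following direct consequence.

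\begin{proposition}\label{propsymp}
For every $f\in\mathrm{Symp}_0(\T^{2d})$ there exists $\theta\in\T^{2d}$ such that $B(\theta,\varepsilon)\subseteq N_\varepsilon(f)$ for all $\varepsilon>0$. Hence a set is $2d$-Bohr if and only if it is recurrent for every element of $\mathrm{Symp}_0(\T^{2d})$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propsymp}]
Let $(f_t)$ be a symplectic isotopy from the identity to $f$. A closed $1$-form on the torus is the sum of a constant form and an exact form. So the vector field generating $(f_t)$ is the sum of a constant field $v_t$ and a Hamiltonian field. Put $\theta_t=\int_0^tv_s\,ds$, and write $\tau_\theta$ for the translation by $\theta$. The isotopy $(\tau_{-\theta_t}\circ f_t)$ is Hamiltonian. Thus $f=\tau_\theta\circ h$, with $\theta=\theta_1$ and $h$ Hamiltonian.

Hamiltonian diffeomorphisms form a group which is normalized by the translations. So $f^n=\tau_{n\theta}\circ h_n$ with $h_n$ Hamiltonian. At a fixed point $x$ of $h_n$ we have $f^n(x)=x+n\theta$, which proves the inclusion. The last assertion follows, since rotations belong to $\mathrm{Symp}_0(\T^{2d})$.
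\end{proof}

\end{document}
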